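\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}

\title[A Short Proof of a Product Set Bound]{A Short Proof of the Product Set Bound for Arithmetic Progressions in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound of Bary-Soroker and Goldgraber for the product set of two arithmetic progressions in $\FF_q[T]$. The proof uses no sieve and quotes only the prime polynomial theorems. It also removes the hypothesis on the small prime factors of the moduli.
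\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}
Bary-Soroker and Goldgraber \cite{BG} show that arithmetic progressions in $\FF_q[T]$ have large product sets: if $\Omega_1,\Omega_2$ are progressions of monic polynomials of degrees $b_1\leq b_2$, then, under suitable conditions on the moduli,
\begin{equation}\label{eq:main}
    |\Omega_1\cdot\Omega_2|\gg \frac{|\Omega_1||\Omega_2|}{b_1^{\delta}(1+\log b_1)^{3/2}},
    \qquad
    \delta=1-\frac{1+\log\log 2}{\log 2}.
\end{equation}
This is a sharper function field counterpart of a theorem of Xu and Zhou \cite{XZ} on integers. Our aim is a short proof of \eqref{eq:main}.

We first fix notation. A \emph{prime} is a monic irreducible polynomial. Moduli, divisors, and polynomials that index a sum are monic, and $\MM_d$ is the set of monic polynomials of degree $d$. We put $|M|=q^{\deg M}$ and $\Phi(M)=|M|\prod_{P\mid M}(1-|P|^{-1})$, the number of invertible residues modulo $M$. Implied constants depend only on the parameters shown as subscripts. In particular, they never depend on $q$.

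\begin{theorem}\label{thm:main}
Let $\epsilon>0$ and $1\leq b_1\leq b_2$. For $i=1,2$, let
\[
    \Omega_i=\{G\in\MM_{b_i}: G\equiv A_i \bmod M_i\},
\]
where $(A_i,M_i)=1$ and $\deg M_i\leq(1/2-\epsilon)b_i$. Then \eqref{eq:main} holds, with an implied constant depending only on $\epsilon$.
\end{theorem}

This contains the main theorem of \cite{BG}, which reads as follows.

\begin{corollary}[{\cite[Theorem 1.1]{BG}}]\label{cor:BG}
Fix $C,\epsilon>0$. Define $\Omega_1,\Omega_2$ as above with $b_1=b$ and $b_2=n-b$, where $1\leq b\leq n/2$. Suppose that $A_1,A_2$ are coprime to $M=\operatorname{lcm}(M_1,M_2)$, and that
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
    \item both $M_1$ and $M_2$ have degree at most $(1/2-\epsilon)b$;
    \item for every $j\geq1$, at most $Cq^j/j^{1+\epsilon}$ primes of degree $j$ divide $M$. \label{cond:small}
\end{enumerate}
Then
\[
    |\Omega_1\cdot\Omega_2|\gg_{C,\epsilon}\frac{q^n}{\Phi(M_1)\Phi(M_2)\,b^{\delta}(1+\log b)^{3/2}}.
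\]
\end{corollary}

The proof differs from that of \cite{BG} in three ways. First, \cite{BG} needs the number of rough polynomials of a given degree in a given residue class, and obtains it from Selberg's sieve, a recursion, and an analysis of factorization types. We avoid this count by placing a large prime in \emph{each} of the two factors. These primes take care of both congruences and both degrees, so the rough part enters only through a sum of reciprocals, which an Euler product bounds.

Second, another Euler product removes the moduli before any divisors are counted. This is why Theorem~\ref{thm:main} does not need condition~\ref{cond:small}.

Third, \cite{BG} counts divisors using squarefree polynomials, blocks of primes fitted to the modulus, and a restricted family of factorization patterns, and then quotes a combinatorial estimate of Ford. We sample primes with replacement from fixed dyadic ranges and prove the required estimate directly.

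\begin{remark}
The statement in \cite{BG} has $\log b$ in place of $1+\log b$. The two forms are equivalent for $b\geq2$, and only the latter makes sense for $b=1$. We do not need to assume that $q^n\to\infty$.
\end{remark}

\subsection{Motivation and Applications}
\subsubsection{The multiplication table and earlier methods}
Erd\H{o}s \cite{Erdos} showed that the $N\times N$ multiplication table has $N^2(\log N)^{-\delta+o(1)}$ distinct entries. Ford \cite{Ford1,Ford2} found the order of magnitude, $N^2(\log N)^{-\delta}(\log\log N)^{-3/2}$. His method was carried over to permutations by Eberhard, Ford and Green \cite{EFG}, and to $\FF_q[T]$ by Meisner \cite{Meisner}, whose upper bound shows that \eqref{eq:main} is sharp when $M_1=M_2=1$. Green and Sawhney \cite{GS} recently obtained an asymptotic formula for the limiting permutation problem by a much longer argument.

The mechanism that produces the exponents $\delta$ and $3/2$ in our proof is still Ford's. The reduction to an average number of divisor sizes, the count of coincidences between them, and the averaging over cyclic shifts all come from \cite{Ford2}. Our Section~\ref{sec:divisors} is closest to the version in \cite[\S4]{EFG}, and the truncation in Lemma~\ref{lem:cycle} adapts a first moment argument from \cite[\S3]{EFG}. Splitting off a large prime, and removing a coprimality condition by an Euler product, are classical devices. Our contribution is the arrangement of Section~\ref{sec:reduction} and the resulting shortening of the whole argument.

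\subsubsection{Tables restricted to a progression}
Two further tables are studied in \cite{BG}:
\begin{align*}
    \mathcal{H}(n,b;A,M)&=\{G_1G_2: G_1\in\MM_b,\ G_2\in\MM_{n-b},\ G_1G_2\equiv A\bmod M\},\\
    \mathcal{H}'(n,b;A,M)&=\{G_1G_2: G_1\in\MM_b,\ G_2\in\MM_{n-b},\ G_1\equiv A\bmod M\}.
\end{align*}
The same proof handles both.

\begin{corollary}\label{cor:tables}
Let $\epsilon>0$, $1\leq b\leq n/2$, $(A,M)=1$ and $\deg M\leq(1/2-\epsilon)b$. Put $U=q^n|M|^{-1}b^{-\delta}(1+\log b)^{-3/2}$. Then
\[
    |\mathcal{H}'(n,b;A,M)|\gg_\epsilon U
    \qquad\text{and}\qquad
    |\mathcal{H}(n,b;A,M)|\gg_\epsilon \frac{\Phi(M)}{|M|}\,U.
\]
\end{corollary}

Under condition~\ref{cond:small} we have $|M|\ll_{C,\epsilon}\Phi(M)$, so this recovers \cite[Theorems 1.2 and 1.3]{BG}.

\subsection*{Outline of the Paper}
Section~\ref{sec:primes} records the prime polynomial theorems and two quick consequences. Section~\ref{sec:reduction} bounds the product set by a sum that involves neither progression, and Section~\ref{sec:divisors} estimates that sum. The results above are deduced in Section~\ref{sec:proofs}.

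\section{On Primes and Rough Polynomials}\label{sec:primes}
Write $\pi_q(d)$ for the number of primes of degree $d$, and $\pi_q(d;A,M)$ for the number of those that are congruent to $A$ modulo $M$. The following theorem is the only arithmetic result we quote.

\begin{theorem}\label{thm:PPT}
For $d\geq1$ and $(A,M)=1$,
\begin{gather}
    q^d-2q^{d/2}\leq d\,\pi_q(d)\leq q^d, \label{eq:PPT}\\
    \Bigl|d\,\pi_q(d;A,M)-\frac{q^d}{\Phi(M)}\Bigr|\leq(\deg M+2)\,q^{d/2}. \label{eq:PPTAP}
\end{gather}
\end{theorem}

For \eqref{eq:PPT}, see \cite[Lemma 4]{Pollack}. It includes the case $M=1$ of \eqref{eq:PPTAP}. For $\deg M\geq1$, the bound \eqref{eq:PPTAP} is a consequence of Weil's Riemann hypothesis; see \cite[Theorem 5.1]{Wan}. Both estimates are also used in \cite{BG}.

\begin{lemma}\label{lem:primes}
For each $0<\epsilon\leq1/4$ there is a constant $X_0=X_0(\epsilon)\geq2$ with the following property. If $q^m\geq X_0$, $\deg M\leq(1/2-\epsilon)m$, $(A,M)=1$ and $(1-\epsilon)m\leq d\leq m$, then
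\[
    \pi_q(d;A,M)\geq\frac{q^d}{2m\,\Phi(M)}.
\]
\end{lemma}

\begin{proof}
Put $X=q^m$. The ratio of the error to the main term in \eqref{eq:PPTAP} is at most
\[
    (m+2)\,q^{(1/2-\epsilon)m-(1-\epsilon)m/2}\leq(\log_2X+2)\,X^{-\epsilon/2},
\]
which is at most $1/2$ once $X$ is large in terms of $\epsilon$.
\end{proof}

Call a monic polynomial \emph{$b$-rough} if it has no prime factor of degree at most $b$. In particular, $1$ is $b$-rough.

\begin{lemma}\label{lem:rough}
For $b\geq1$ and $x>0$,
\[
    \sum_{\substack{\deg R\leq x\\ R\text{ is $b$-rough}}}\frac1{|R|}\geq\frac{x}{6b}.
\]
\end{lemma}

\begin{proof}
Every monic polynomial is a $b$-rough polynomial times a product of primes of degree at most $b$. Hence
\[
    x\leq\sum_{\deg F\leq x}\frac1{|F|}\leq\prod_{\deg P\leq b}\Bigl(1-\frac1{|P|}\Bigr)^{-1}\sum_{\substack{\deg R\leq x\\ R\text{ is $b$-rough}}}\frac1{|R|}.
\]
We have $-\log(1-u)\leq u+u^2$ for $0\leq u\leq1/2$. So, by \eqref{eq:PPT}, the logarithm of the product is at most $\sum_{d\leq b}(1+2^{-d})/d\leq1+\log b+\log2<\log(6b)$.
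\end{proof}

\section{Arithmetic Reduction}\label{sec:reduction}
In this section we pass from the product set to an average over small polynomials. Let $L(H)$ be the number of distinct degrees of divisors of $H$, and put
\[
    \Sigma(x)=\sum_{\deg H\leq x}\frac{L(H)}{|H|}.
\]

\begin{proposition}\label{prop:reduction}
In the setting of Theorem~\ref{thm:main}, suppose that $\epsilon\leq1/4$ and $q^{b_1}\geq X_0(\epsilon)$. Then
\[
    |\Omega_1\cdot\Omega_2|\geq\frac{\epsilon}{96}\cdot\frac{|\Omega_1||\Omega_2|}{b_1^2}\,\Sigma(\epsilon b_1/2).
\]
\end{proposition}

\begin{proof}
Put $n=b_1+b_2$. Given moduli $N_1,N_2$, call a pair $(K,\ell)$ \emph{$(N_1,N_2)$-admissible} if the monic polynomial $K$ has no prime factor with degree in $(b_1/2,b_1]$ and admits a factorization
\[
    K=K_1K_2,\qquad \deg K_1=\ell,\qquad \deg K_i\leq\epsilon b_i,\qquad (K_i,N_i)=1\quad(i=1,2).
\]
Let $w(N_1,N_2)$ be the sum of $1/|K|$ over all such pairs.

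\emph{Step 1: adjoining two primes.}
For each $(M_1,M_2)$-admissible pair, fix one such factorization, and choose primes $P_1,P_2$ with
\[
    \deg P_i=b_i-\deg K_i,\qquad P_i\equiv A_iK_i^{-1}\bmod M_i.
\]
Then $K_iP_i\in\Omega_i$, so $F=KP_1P_2$ lies in $\Omega_1\cdot\Omega_2$. By Lemma~\ref{lem:primes}, there are at least $q^n/(4b_1b_2\Phi(M_1)\Phi(M_2)|K|)$ choices of $(P_1,P_2)$.

Each $F$ arises from at most two quadruples $(K,\ell,P_1,P_2)$. Indeed, $\deg P_2\geq\frac34b_2>n/3$, so $F$ leaves at most two possibilities for $P_2$. Then $P_1$ is the only prime factor of $F/P_2$ with degree in $(b_1/2,b_1]$. This determines $K=F/(P_1P_2)$ and $\ell=b_1-\deg P_1$. Therefore
\begin{equation}\label{eq:step1}
    |\Omega_1\cdot\Omega_2|\geq\frac{q^n}{8b_1b_2\,\Phi(M_1)\Phi(M_2)}\,w(M_1,M_2).
\end{equation}

\emph{Step 2: removing the moduli.}
Let $(K,\ell)$ be $(1,1)$-admissible, with factorization $K=K_1K_2$. Write $K_i=D_iK_i'$, where every prime factor of $D_i$ divides $M_i$ and $(K_i',M_i)=1$. The pair $(K',\ell')=(K_1'K_2',\deg K_1')$ is $(M_1,M_2)$-admissible, and $(K,\ell)=(D_1D_2K',\ell'+\deg D_1)$. The sum of $1/|D|$ over all $D$ whose prime factors divide $M_i$ equals $|M_i|/\Phi(M_i)$. Thus
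\begin{equation}\label{eq:step2}
    w(1,1)\leq\frac{|M_1|}{\Phi(M_1)}\cdot\frac{|M_2|}{\Phi(M_2)}\,w(M_1,M_2).
\end{equation}

\emph{Step 3: adjoining a rough factor.}
Let $\deg H\leq\epsilon b_1/2$, let $H_1$ be a divisor of $H$ of degree $\ell$, and let $R$ be $b_1$-rough with $\deg R\leq\epsilon b_2/2$. Taking $K_1=H_1$ and $K_2=RH/H_1$ shows that $(HR,\ell)$ is $(1,1)$-admissible. The product $HR$ determines $H$ and $R$, and each $H$ supplies $L(H)$ values of $\ell$. So Lemma~\ref{lem:rough} gives
\begin{equation}\label{eq:step3}
    w(1,1)\geq\frac{\epsilon b_2}{12b_1}\,\Sigma(\epsilon b_1/2).
\end{equation}
Since $|\Omega_i|=q^{b_i}/|M_i|$, the proposition follows from \eqref{eq:step1}--\eqref{eq:step3}.
\end{proof}

\section{Degrees of Divisors of a Random Product}\label{sec:divisors}
This section supplies the exponents $\delta$ and $3/2$.

\begin{proposition}\label{prop:divisors}
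For all $x>0$,
\[
    \Sigma(x)\gg\frac{x^{2-\delta}}{(\log(2+x))^{3/2}}.
\]
\end{proposition}

For $t\geq1$, say that a prime $P$ has \emph{level} $t$ if $2^{t+3}\leq\deg P<2^{t+4}$. Let $\lambda_t$ be the sum of $1/|P|$ over the primes of level $t$. With $D=2^{t+3}\geq16$, the trapezoid rule gives $\sum_{D\leq d<2D}1/d\geq\log2+1/(4D)$. So, by \eqref{eq:PPT},
\begin{equation}\label{eq:mass}
    \lambda_t\geq\log2+\frac1{4D}-\frac2D\sum_{d\geq16}2^{-d/2}\geq\log2.
\end{equation}

Fix $k\geq1$. Choose $\jj=(j_1,\dots,j_k)$ uniformly from $\{1,\dots,k\}^k$. Given $\jj$, choose primes $Q_1,\dots,Q_k$ independently, where $Q_i$ equals each prime $P$ of level $j_i$ with probability $1/(\lambda_{j_i}|P|)$. Repetitions are allowed. Put $Q=Q_1\cdots Q_k$, and define
\[
    S_t=\#\{i:j_i\leq t\},\qquad Z=\sum_{t=1}^k2^{S_t-t},\qquad Y=\sum_{i=1}^k2^{j_i}.
\]
These three quantities depend only on $\jj$. Note that $Z\geq1$, because $S_k=k$, and that $\deg Q\leq16Y$.

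\begin{lemma}\label{lem:sums}
We have $\EE[L(Q)\mid\jj]\geq2^{k-1}/Z$.
\end{lemma}

\begin{proof}
Condition on $\jj$ throughout. For $I\subseteq\{1,\dots,k\}$, put $s(I)=\sum_{i\in I}\deg Q_i$, and let $r(I)$ be the number of subsets $I'$ with $s(I')=s(I)$. The degrees of the divisors of $Q$ are the numbers $s(I)$, so $L(Q)=\sum_I1/r(I)$.

Fix $I$, and sort the sets $I'\neq I$ according to $t=\max\{j_i:i\in I\triangle I'\}$. At most $2^{S_t}$ sets have a given value of $t$. For such a set, pick $i\in I\triangle I'$ with $j_i=t$. Once the other primes are fixed, the equation $s(I')=s(I)$ determines $\deg Q_i$. By \eqref{eq:PPT} and \eqref{eq:mass}, any given degree has probability at most $1/(2^{t+3}\log2)\leq2^{-t}$. Hence
\[
    \EE[r(I)\mid\jj]\leq1+\sum_{t=1}^k2^{S_t-t}\leq2Z.
\]
By Jensen's inequality, $\EE[1/r(I)\mid\jj]\geq1/(2Z)$. Now sum over the $2^k$ sets $I$.
\end{proof}

\begin{lemma}\label{lem:cycle}
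We have $\EE[\one_{Y\leq2^{k+3}}/Z]\geq1/(2k)$.
\end{lemma}

\begin{proof}
We first show that $\EE[1/Z]=1/k$. For every $t\geq1$, put $m_t=\#\{i:j_i\equiv t\bmod k\}$ and $z_t=2^{m_1+\dots+m_t-t}$. The sequence $z_t$ has period $k$, and $Z=z_1+\dots+z_k$. Subtracting $u$ from every $j_i$, modulo $k$, preserves the distribution of $\jj$. It replaces $z_t$ by $z_{t+u}/z_u$, and hence $Z$ by $Z/z_u$. So $\EE[1/Z]=\EE[z_u/Z]$ for $u=1,\dots,k$, and summing over $u$ gives $k\,\EE[1/Z]=1$.

Next, let $Z_i$ be the value of $Z$ after $j_i$ is reset to $k$. Resetting lowers each $S_t$ by $0$ or $1$, so $Z_i\leq Z\leq2Z_i$. Since $Z_i$ is independent of $j_i$,
\[
    \EE\Bigl[\frac YZ\Bigr]\leq\sum_{i=1}^k\EE[2^{j_i}]\,\EE\Bigl[\frac1{Z_i}\Bigr]\leq k\cdot\frac{2^{k+1}}{k}\cdot\frac2k=\frac{2^{k+2}}{k}.
\]
The lemma now follows from $\one_{Y\leq2^{k+3}}\geq1-Y/2^{k+3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:divisors}]
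For $x<2^8$ it is enough to note that $\Sigma(x)\geq1$. Otherwise take $k=\lfloor\log_2x\rfloor-7$, so that $Y\leq2^{k+3}$ implies $\deg Q\leq x$.

Without conditioning on $\jj$, the primes $Q_i$ are independent, and \eqref{eq:mass} gives $\PP(Q_i=P)\leq1/(k|P|\log2)$ for every prime $P$. A monic polynomial $H$ is an ordered product of $k$ primes in at most $k!$ ways, so
\[
    \PP(Q=H)\leq\frac{k!}{(k\log2)^k}\cdot\frac1{|H|}.
\]
Together with Lemmas~\ref{lem:sums} and~\ref{lem:cycle}, this yields
\[
    \Sigma(x)\geq\frac{(k\log2)^k}{k!}\,\EE\bigl[L(Q)\one_{Y\leq2^{k+3}}\bigr]
    \geq\frac{(k\log2)^k}{k!}\cdot\frac{2^{k-1}}{2k}
    \gg\frac{(2e\log2)^k}{k^{3/2}},
\]
by Stirling's formula. Finally, $2e\log2=2^{2-\delta}$, $2^k>x/2^8$ and $k\leq\log_2x$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\epsilon$ weakens the hypothesis, so we may assume that $\epsilon\leq1/4$. If $q^{b_1}<X_0(\epsilon)$, then $1\leq|\Omega_1|<X_0$, and so
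\[
    |\Omega_1\cdot\Omega_2|\geq|\Omega_2|\geq|\Omega_1||\Omega_2|/X_0,
\]
which suffices. Otherwise, Propositions~\ref{prop:reduction} and~\ref{prop:divisors} give
\[
    |\Omega_1\cdot\Omega_2|\gg_\epsilon\frac{|\Omega_1||\Omega_2|}{b_1^2}\cdot\frac{b_1^{2-\delta}}{(1+\log b_1)^{3/2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BG}]
The hypotheses of Theorem~\ref{thm:main} hold. By condition~\ref{cond:small},
\[
    \frac{|M_i|}{\Phi(M_i)}\leq\exp\Bigl(\sum_{P\mid M}\frac2{|P|}\Bigr)\leq\exp\Bigl(2C\sum_{j\geq1}\frac1{j^{1+\epsilon}}\Bigr).
\]
Hence $|\Omega_1||\Omega_2|=q^n/|M_1M_2|\gg_{C,\epsilon}q^n/(\Phi(M_1)\Phi(M_2))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tables}]
Put $b_1=b$ and $b_2=n-b$. The first bound is Theorem~\ref{thm:main} with $M_1=M$ and $M_2=1$.

For the second, assume again that $\epsilon\leq1/4$. If $q^b<X_0$, fix a prime of degree $b$. It is coprime to $M$, so $q^{n-b}/|M|$ of its multiples lie in $\mathcal{H}(n,b;A,M)$, which suffices.

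If $q^b\geq X_0$, run Step~1 of Proposition~\ref{prop:reduction} with $M_1=M_2=M$, but let $P_1$ be any prime of degree $b-\ell$ and require $P_2\equiv A(KP_1)^{-1}\bmod M$. The inverse exists because $(K,M)=1$ and $\deg P_1>\deg M$. This bounds $|\mathcal{H}(n,b;A,M)|$ from below by $\Phi(M)$ times the right-hand side of \eqref{eq:step1}. Now apply \eqref{eq:step2}, \eqref{eq:step3} and Proposition~\ref{prop:divisors}.
\end{proof}

\end{document}
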